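\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Wone}{\ensuremath{\#\mathsf{W[1]}}}
\newcommand{\IS}{\mathsf{IS}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\prob}{\ensuremath{\#\textup{\textsc{IndSub}}(\Phi)}}
\newcommand{\modprob}{\ensuremath{\mathsf{Mod}_p\textup{\textsc{IndSub}}(\Phi)}}
\newcommand{\ind}[2]{\#\mathsf{IndSub}(\Phi,#1\to #2)}
\newcommand{\cl}[1]{\#\mathsf{Clique}_k(#1)}
\newcommand{\alt}{\hat{\chi}(\Phi,K_{t,t})}

\title{Counting Induced Subgraphs:\\ A Direct Approach to \#W[1]-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph property $\Phi$, the problem $\prob$ asks how many $k$-vertex induced subgraphs of a given graph satisfy $\Phi$. D\"orfler, Roth, Schmitt and Wellnitz [MFCS~19] proved that it is $\Wone$-hard, even on bipartite graphs, if $\Phi$ distinguishes the biclique $K_{t,t}$ from the edgeless graph on $2t$ vertices for infinitely many prime powers~$t$. If these prime powers are dense, they also obtained a tight lower bound under the Exponential Time Hypothesis. Their proof, like the later simplifications of it, expands the induced subgraph count in homomorphism or subgraph counts and then isolates one term of the expansion. We give a proof that needs no expansion. An alternating sum of oracle answers equals a fixed multiple of the number of cliques in the input graph, because all other contributions cancel in pairs, and a double count shows that the multiplier is non-zero. The only results we import are the hardness of counting and of finding cliques. The same identity covers counting modulo a prime.
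\end{abstract}

\section{Introduction}

Valiant's theorem on the permanent~\cite{Val79} showed that counting the solutions of a problem can be much harder than finding one. Small patterns in large graphs are a rich source of such gaps. Jerrum and Meeks~\cite{JM15} proposed the following family of problems, one for each graph property~$\Phi$: given a graph $G$ and a positive integer $k$, count the sets of $k$ vertices of $G$ that induce a graph satisfying~$\Phi$. This problem is denoted by $\prob$.

On graphs with $n$ vertices, exhaustive search takes time $f(k)\cdot n^{k+O(1)}$. Parameterized counting complexity~\cite{FG04} offers two kinds of evidence that one cannot do much better. Hardness for the class $\Wone$ speaks against an exponent that is independent of $k$, and the Exponential Time Hypothesis (ETH) can exclude every exponent of order $o(k)$.

Early hardness results concerned particular properties, such as connectivity~\cite{JM15} and the parity of the number of edges~\cite{JM17}. Curticapean, Dell and Marx~\cite{CDM17} then showed that the complexity of $\prob$ is governed by its expansion in homomorphism counts. Roth and Schmitt~\cite{RS18} analyzed this expansion topologically, and D\"orfler, Roth, Schmitt and Wellnitz~\cite{DRSW} analyzed it by group actions. Since then, hardness has been established for non-trivial properties that are closed under taking subgraphs~\cite{RSW20}, under deleting vertices~\cite{FR22}, or under deleting edges~\cite{DMW24}, and Curticapean and Neuen~\cite{CN25} have simplified much of the area using polynomials. The conjecture of~\cite{DRSW} that every non-trivial property is hard turned out to be false~\cite{CDN25}, so sufficient conditions for hardness remain of interest. In this work we return to the condition given in~\cite{DRSW}.

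\paragraph*{Results and techniques}
Let $\IS_m$ be the edgeless graph on $m$ vertices, and let $K_{t,t}$ be the complete bipartite graph with two sides of size $t$. A set $\K$ of positive integers is \emph{dense} if, for some constant $c$, it meets the interval $[m,cm]$ for every positive integer $m$. We give a short proof of the main theorem of~\cite{DRSW}.

\begin{theorem}[\cite{DRSW}]\label{thm:main}
For a computable graph property $\Phi$, put
\[\K=\{\,t \mid t \text{ is a prime power and } \Phi(\IS_{2t})\neq\Phi(K_{t,t})\,\}.\]
The following statements hold for $\prob$, already on bipartite input graphs.
\begin{enumerate}
\item If $\K$ is infinite, the problem is $\Wone$-hard.
\item If $\K$ is dense and ETH holds, the problem has no algorithm with running time $f(k)\cdot n^{o(k)}$ for a computable function $f$.
\end{enumerate}
\end{theorem}

A property is \emph{monotone} if it passes from a graph to all of its subgraphs. As in~\cite{DRSW}, the monotone case follows at once.

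\begin{theorem}[\cite{DRSW}]\label{thm:monotone}
Suppose that $\Phi$ is computable and monotone, and that infinitely many bipartite graphs satisfy $\Phi$ and infinitely many violate it. Then both conclusions of Theorem~\ref{thm:main} hold.
\end{theorem}

The proof rests on one identity. Given a graph $G$ and integers $k\le t$, we write down a bipartite graph whose edges carry labels from $[t]^2$. If $G_S$ is obtained by keeping only the edges with labels in $S$, then
\begin{equation}\label{eq:main}
\sum_{S\subseteq[t]^2}(-1)^{\#S}\cdot\ind{2t}{G_S}\;=\;\alt\cdot\cl{G}.
\end{equation}
Here $\cl{G}$ is the number of $k$-cliques of $G$, and the \emph{alternating enumerator} $\alt$ is an integer that does not depend on $G$. We verify~\eqref{eq:main} one set of $2t$ vertices at a time. If some label does not occur inside the set, then switching this label on and off cancels the contribution of the set. If every label occurs, then the $t$ diagonal labels already use up all $2t$ vertices, and the set spells out a clique of $G$. For $t\in\K$ the alternating enumerator is non-zero, so we can divide by it.

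Let us compare this with the earlier proofs. The reduction in~\cite{DRSW} passes from homomorphisms to color-prescribed homomorphisms, then to color-prescribed induced subgraphs, and then to uncolored ones. Its middle step expands in homomorphism counts and recovers one term using tensor products and a linear system. It takes $\Wone$-hardness from the classification of Dalmau and Jonsson~\cite{DJ04}, and obtains the ETH bound by a separate reduction from cliques. D\"oring, Marx and Wellnitz~\cite{DMW24,DMW25} refine this chain and can start it from cliques, but keep the colored intermediate problems. Curticapean and Liu~\cite{CL26} give a direct reduction for properties that restrict to a Boolean OR on the edges of a clique. Their condition does not cover Theorem~\ref{thm:main}: it fails for the property of having an odd number of edges.

The closest argument, and the simplest route to Theorem~\ref{thm:main} that we know in the literature, comes from the framework of Curticapean and Neuen~\cite{CN25}. It expands the count in subgraph counts and identifies the coefficients as alternating enumerators. It then isolates a colorful pattern by inclusion--exclusion over deleted color classes of vertices and of edges, and appeals to the hardness of counting that pattern. Identity~\eqref{eq:main} is a relative of their inclusion--exclusion formula, with two steps removed. First, no expansion is needed, because the cancellation takes place on the values of $\Phi$ themselves. Second, no vertices need to be deleted, because a set that contains every edge label is automatically colorful. What remains is a single reduction with no intermediate problem.

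This shortcut is our contribution. The other ingredients are known, and we prove them in full. The non-vanishing of $\alt$ and the double count behind it go back to Rivest and Vuillemin~\cite{RV76}; the proof in~\cite{DRSW} uses Sylow subgroups instead. Our encoding of cliques as bicliques adapts the one in~\cite{DRSW}, whose ordering trick comes from Curticapean~\cite[Lemma~1.11]{Cur15}. Inclusion--exclusion over edge colors and padding by one-element classes are standard; see for instance~\cite{CM14} and~\cite{CL26}, respectively.

Section~\ref{sec:alt} treats the alternating enumerator, Section~\ref{sec:red} proves~\eqref{eq:main}, and Section~\ref{sec:apply} deduces the two theorems. The appendix deals with modular counting.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$, and $\#A$ for the size of a finite set $A$.

\subsection{Graph theory}

All graphs are finite, simple and undirected, and $G[X]$ is the subgraph of $G$ induced by the vertex set $X$. A \emph{graph property} $\Phi$ assigns $0$ or $1$ to each graph and is invariant under isomorphism. We set
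\[\ind{\ell}{G}=\sum_{X\subseteq V(G),\ \#X=\ell}\Phi(G[X]).\]
For $S\subseteq[t]^2$, let $K_{t,t}[S]$ have the vertices $a_1,\dots,a_t,b_1,\dots,b_t$ and the edges $\{a_i,b_j\}$ with $(i,j)\in S$. The two extreme choices of $S$ give $\IS_{2t}$ and $K_{t,t}$. In the notation of~\cite{DRSW}, the alternating enumerator is
\[\alt=\sum_{S\subseteq[t]^2}(-1)^{\#S}\cdot\Phi(K_{t,t}[S]).\]

\subsection{Parameterized counting complexity}

The problem $\prob$ maps $(G,k)$ to $\ind{k}{G}$ and has parameter $k$. A \emph{parameterized Turing reduction} is an oracle algorithm that, on an input $x$ with parameter $k$, runs in time $f(k)\cdot|x|^{O(1)}$ and only asks queries with parameter at most $f(k)$, for some computable~$f$. ETH states that the satisfiability of $3$-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$. We use two published results.
\begin{itemize}
\item[(F1)] Computing $\cl{G}$, with parameter $k$, is $\Wone$-complete~\cite{FG04}. Hence a problem is $\Wone$-hard if clique counting has a parameterized Turing reduction to it.
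\item[(F2)] Under ETH, there is no computable $f$ such that the existence of a $k$-clique in an $n$-vertex graph can be decided in time $f(k)\cdot n^{o(k)}$~\cite{CHKX06}.
\end{itemize}

\section{Alternating enumerators of bicliques}\label{sec:alt}

The following lemma is the only place where prime powers matter.

\begin{lemma}[Rivest and Vuillemin~\cite{RV76}]\label{lem:alt}
If $t$ is a power of a prime $p$ and $\Phi(\IS_{2t})\neq\Phi(K_{t,t})$, then $\alt\equiv\pm1\pmod p$. In particular, $\alt\neq0$.
\end{lemma}

\begin{proof}
Let $\mathcal F_m$ be the family of $m$-element sets $S\subseteq[t]^2$ with $\Phi(K_{t,t}[S])=1$. Permuting the rows and the columns of $[t]^2$ preserves $\mathcal F_m$ and can take any cell to any other. Hence all cells lie in the same number $d_m$ of members of $\mathcal F_m$, and counting incidences gives
\[m\cdot\#\mathcal F_m=t^2\cdot d_m.\]
For $0<m<t^2$, the $p$-power $t^2$ does not divide $m$, so $p$ divides $\#\mathcal F_m$. Therefore
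\[\alt=\sum_{m=0}^{t^2}(-1)^m\cdot\#\mathcal F_m\equiv\Phi(\IS_{2t})+(-1)^{t^2}\cdot\Phi(K_{t,t})\pmod p.\]
One of the last two values of $\Phi$ is $0$ and the other is $1$.
\end{proof}

\section{The main reduction: From cliques to induced subgraphs}\label{sec:red}

Let $G$ be a graph with vertex set $[n]$, where $n\geq1$, and let $1\le k\le t$. Put $V_i=[n]$ for $i\le k$ and $V_i=\{1\}$ for $k<i\le t$. We define a bipartite graph $G'$ with vertices $a_{i,u}$ and $b_{i,u}$ for $i\in[t]$ and $u\in V_i$. The vertices $a_{i,u}$ and $b_{j,v}$ are adjacent exactly when both of the following conditions hold:
\begin{itemize}
\item[(C1)] if $i=j$, then $u=v$;
\item[(C2)] if $i<j\le k$, then $u<v$ and $\{u,v\}\in E(G)$.
\end{itemize}
Such an edge gets the \emph{label} $(i,j)$, and there are no other edges. For $S\subseteq[t]^2$, let $G_S$ consist of all vertices of $G'$ and the edges whose label lies in $S$. Each $G_S$ is bipartite and has at most $2tn$ vertices.

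\begin{lemma}\label{lem:identity}
Identity~\eqref{eq:main} holds for every graph property $\Phi$.
\end{lemma}

\begin{proof}
Exchanging the order of summation, the left-hand side of~\eqref{eq:main} is the sum of
\[w(X)=\sum_{S\subseteq[t]^2}(-1)^{\#S}\cdot\Phi(G_S[X])\]
over all sets $X$ of $2t$ vertices of $G'$. Call $X$ \emph{full} if every label occurs on an edge of $G'[X]$.

Suppose that a label $e$ does not occur in $G'[X]$. Then $G_S[X]=G_{S\cup\{e\}}[X]$ for every $S$ with $e\notin S$. The terms of $w(X)$ thus cancel in pairs, and $w(X)=0$.

Suppose that $X$ is full. By (C1), for each $i\in[t]$ the label $(i,i)$ occurs on an edge $\{a_{i,u_i},b_{i,u_i}\}$ inside $X$. These edges have $2t$ distinct endpoints, so
\begin{equation}\label{eq:shape}
X=\{a_{1,u_1},\dots,a_{t,u_t},\,b_{1,u_1},\dots,b_{t,u_t}\}\qquad\text{with } u_i\in V_i.
\end{equation}
In a set of this form, the only pair that can carry the label $(i,j)$ is $\{a_{i,u_i},b_{j,u_j}\}$. Since $X$ is full, all these pairs are edges of $G'$. Hence $G_S[X]\cong K_{t,t}[S]$ for every $S$, and $w(X)=\alt$.

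It remains to count the full sets. By (C1) and (C2), a set of the form~\eqref{eq:shape} is full if and only if $u_1<\dots<u_k$ and these vertices are pairwise adjacent in $G$. As $u_i=1$ for $i>k$, there is exactly one full set for each $k$-clique of $G$.
\end{proof}

\section{Non-trivial properties on bipartite graphs}\label{sec:apply}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\K$ be infinite, and let $(G,k)$ be an instance of clique counting. Find the least $t\in\K$ with $t\ge k$, and evaluate $\alt$ from its definition. Since $\Phi$ is computable, both $t$ and the time for this step are bounded by computable functions of $k$. Next, query the oracle for $\prob$ on the $2^{t^2}$ instances $(G_S,2t)$, form the alternating sum in~\eqref{eq:main}, and divide by $\alt$. The divisor is non-zero by Lemma~\ref{lem:alt}, and the quotient is $\cl{G}$ by Lemma~\ref{lem:identity}. This is a parameterized Turing reduction that only queries bipartite graphs, so (F1) gives the first statement.

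If $\K$ is dense, then $k\le t\le ck$ for a constant $c$. Suppose that $\prob$ can be solved on bipartite $N$-vertex graphs with parameter $\ell$ in time $f(\ell)\cdot N^{o(\ell)}$, with $f$ computable. Then all queries together are answered in time
\[2^{t^2}\cdot f(2t)\cdot(2tn)^{o(t)}.\]
Because $k\le t\le ck$, the whole reduction computes $\cl{G}$ in time $f'(k)\cdot n^{o(k)}$ for a computable~$f'$. By (F2), ETH fails.
\end{proof}

For monotone properties, the hypothesis on $\K$ is easy to check.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Arbitrarily large graphs satisfy $\Phi$, so by monotonicity every edgeless graph does. Some bipartite graph $F$ violates $\Phi$. For $t\ge\#V(F)$, the graph $K_{t,t}$ contains $F$ and therefore violates $\Phi$ as well. Thus, for any fixed prime $p$, the set $\K$ contains all sufficiently large powers of $p$. These form a dense set, and Theorem~\ref{thm:main} applies.
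\end{proof}

\paragraph*{Conclusion}
Theorem~\ref{thm:main} follows from one double count and one cancellation. The two are independent: Lemma~\ref{lem:identity} holds for every $t\geq k$, and symmetry and primality serve only to show that $\alt\neq0$. Any other proof that $\alt\neq0$ for infinitely many $t$ therefore gives $\Wone$-hardness on bipartite graphs by the same reduction.

\appendix

\section{Extension to modular counting}

The same reduction proves the modular theorem of~\cite{DRSW}. Fix a prime $p$, and let $\modprob$ ask for $\ind{k}{G}$ modulo $p$. A problem is $\mathsf{Mod}_p\mathsf{W[1]}$-hard if deciding whether $p$ divides $\cl{G}$ has a parameterized Turing reduction to it. In this appendix, as in~\cite{DRSW}, ETH is taken to cover bounded-error randomized algorithms. Then so does (F2), whose proof is a deterministic reduction.

\begin{theorem}[\cite{DRSW}]\label{thm:mod}
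Let $\Phi$ be computable, and let $\K_p$ consist of the powers $t$ of $p$ with $\Phi(\IS_{2t})\neq\Phi(K_{t,t})$. The following statements hold for $\modprob$, already on bipartite input graphs.
\begin{enumerate}
\item If $\K_p$ is infinite, the problem is $\mathsf{Mod}_p\mathsf{W[1]}$-hard.
\item If $\K_p$ is dense and ETH holds, the problem has no algorithm with running time $f(k)\cdot n^{o(k)}$ for a computable function $f$.
\end{enumerate}
\end{theorem}

For the second statement we need the clique case of an isolation lemma.

\begin{lemma}[{\cite[Lemma~2.1]{WWWY15}}]\label{lem:isolation}
Suppose that $G$ has a $k$-clique, and let $U$ be a uniformly random subset of $V(G)$. With probability at least $2^{-k}$, the number $\cl{G[U]}$ is not divisible by $p$.
\end{lemma}

\begin{proof}
Fix a $k$-clique $C$, condition on $U\setminus C=R$, and consider
\[\sum_{T\subseteq C}(-1)^{k-\#T}\cdot\cl{G[R\cup T]}.\]
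Every $k$-clique other than $C$ misses a vertex of $C$, and switching that vertex in $T$ cancels its contribution. So the sum equals $1$, and at least one of the $2^k$ equally likely values $T$ of $U\cap C$ gives a count that is not divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
Run the reduction of Section~\ref{sec:apply} with $\K_p$ in place of $\K$, and read~\eqref{eq:main} modulo $p$. Since $\alt\equiv\pm1$ by Lemma~\ref{lem:alt}, we obtain $\cl{G}$ modulo $p$. This proves the first statement.

If $\K_p$ is dense, an algorithm as in the second statement computes $\cl{G}$ modulo $p$ in time $f'(k)\cdot n^{o(k)}$, by the same estimate as before. Apply this procedure to $2^{k+1}$ independent random induced subgraphs of $G$, and accept if some residue is non-zero. A graph without a $k$-clique is never accepted. By Lemma~\ref{lem:isolation}, a graph with a $k$-clique is accepted with probability at least $1-e^{-2}>2/3$. By (F2), ETH fails.
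\end{proof}

The proof of Theorem~\ref{thm:monotone} shows that $\K_p$ is dense for every prime $p$, so it also gives the modular version of that theorem.

\begin{corollary}[\cite{DRSW}]
Under the hypotheses of Theorem~\ref{thm:monotone}, both conclusions of Theorem~\ref{thm:mod} hold for every prime $p$.
\end{corollary}

\end{document}
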